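\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ZC}{\widehat{\Z}_{\C}}
\newcommand{\link}{\operatorname{Link}}
\newcommand{\Star}{\operatorname{Star}}
\newcommand{\cd}{\operatorname{cd}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:arbitrary}}
\newtheorem*{thmB}{Theorem \ref{thm:local}}
\newtheorem*{thmC}{Theorem \ref{thm:icosahedron}}
\newtheorem*{thmD}{Theorem \ref{thm:abstract}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Splittings of pro-$\C$ RAAGs over arbitrary subgroups}
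\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\C$ be a class of finite groups closed under subgroups, quotients and extensions, and let $G_\Gamma$ be the right-angled Artin pro-$\C$ group of a finite graph $\Gamma$. Casals-Ruiz, Pintonello and Zalesskii determined when $G_\Gamma$ splits over an abelian group. We remove the hypothesis on the edge group and allow any open subgroup in place of $G_\Gamma$.

In the first part, we prove that, for every subgroup-closed class $\A$, some open subgroup of $G_\Gamma$ splits over $\A$ if and only if $G_\Gamma$ does, if and only if $\A$ contains either $G_\Lambda$ for a disconnecting subgraph $\Lambda$ or the kernel of an epimorphism $G_\Gamma\to\ZC$. The last alternative can be dropped, for all classes and all non-complete graphs, exactly when $\C$ involves a single prime.

In the second part, we read a JSJ decomposition of $G_\Gamma$ from the graph, over every class in the pro-$p$ case and over many classes in general. We also show that every coarsely separating subgroup of a non-abelian abstract RAAG contains a copy of the RAAG of a disconnecting subgraph.
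\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a non-empty finite simplicial graph. Its right-angled Artin group (RAAG) is
\[
G(\Gamma)=\langle V(\Gamma)\mid uv=vu \text{ for all adjacent } u,v\rangle ,
\]
and the \emph{pro-$\C$ RAAG} $G_\Gamma$ is the pro-$\C$ completion of $G(\Gamma)$. Here $\C$ is a non-trivial class of finite groups closed under subgroups, quotients and extensions, and we write $\pi$ for the set of primes involved in $\C$. A full subgraph $\Lambda$, possibly empty, is \emph{disconnecting} if $\Gamma\smallsetminus\Lambda$ is disconnected. It then gives a splitting of $G(\Gamma)$ over $G(\Lambda)$ and of $G_\Gamma$ over $G_\Lambda$. One would like to know how far these visible splittings control all the others.

For abstract RAAGs, Clay \cite{Clay} treated cyclic edge groups, and Groves and Hull \cite{GH} abelian ones. Hull \cite{Hull} then proved that, in a non-trivial minimal action of $G(\Gamma)$ on a tree other than a line, some disconnecting subgraph fixes an edge. For subgroups of finite index, Zaremsky \cite{Zar} showed that a virtual splitting over $\Z^n$ forces a splitting over $\Z^k$ with $k\le n$. Bensaid, Genevois and Tessera \cite{BGT} recently showed that one can take $k=n$, even when $\Z^n$ is only assumed to be coarsely separating.

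The pro-$\C$ theory was begun by Casals-Ruiz, Pintonello and Zalesskii \cite{CPZ}. For connected $\Gamma$, they proved that $G_\Gamma$ acts non-trivially on a pro-$\C$ tree with abelian edge stabilisers if and only if $\Gamma$ is complete or has a disconnecting complete subgraph, and they described the abelian JSJ decomposition.

In this article we allow arbitrary edge groups and arbitrary open subgroups at the same time. By a \emph{class} we mean a non-empty class $\A$ of pro-$\C$ groups closed under isomorphisms and closed subgroups. An \emph{$\A$-tree} is a pro-$\C$ tree with an action whose edge stabilisers lie in $\A$. We put $\ZC=\prod_{p\in\pi}\Z_p$.

\begin{thmA}[Splittings over an arbitrary class]
For every $\Gamma$ and every class $\A$, the following are equivalent:
\begin{enumerate}
\item some open subgroup of $G_\Gamma$ acts on an $\A$-tree with finite quotient and no global fixed point;
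\item $G_\Gamma$ splits over a group in $\A$;
\item $G_\Lambda\in\A$ for some disconnecting subgraph $\Lambda$, or some epimorphism $G_\Gamma\to\ZC$ has kernel in $\A$.
\end{enumerate}
\end{thmA}

This follows from Theorem \ref{thm:actions}, which describes all actions of open subgroups on pro-$\C$ trees. The main difference from the abstract setting is that the axis of a hyperbolic element need not resemble a line, and its centraliser may act on it through a non-soluble group.

We next ask for a criterion that involves only the graph. For $p\in\pi$, let $G_\Lambda(p)$ be the subgroup of $G_\Lambda$ generated by the $p$-parts of the canonical generators. We call $\A$ \emph{$p$-local} if $G_\Lambda(p)\in\A$ implies $G_\Lambda\in\A$ for every finite graph $\Lambda$, and \emph{local} if it is $p$-local for all $p\in\pi$. For pro-$p$ groups every class is local. For any $\C$, the classes of abelian groups, soluble groups, projective groups and groups of cohomological dimension at most $n$ are local.

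\begin{thmB}[Graph characterisation]
Suppose that $\Gamma$ is not complete and that $\A$ is $p$-local for some $p\in\pi$. Then some open subgroup of $G_\Gamma$ acts on an $\A$-tree with no global fixed point if and only if $G_\Gamma$ splits over a group in $\A$, if and only if $G_\Lambda\in\A$ for some disconnecting subgraph $\Lambda$.
\end{thmB}

Taking the abelian groups for $\A$ gives the theorem of \cite{CPZ}, now for all open subgroups. We also list the abelian edge groups up to isomorphism (Corollary \ref{cor:abelian}). It is natural to hope that locality is superfluous. This fails as soon as there are two primes.

\begin{thmC}[Failure for two primes]
Let $|\pi|\ge2$ and let $\Gamma$ be the $1$-skeleton of the icosahedron. Then $G_\Gamma$ splits over a subgroup that contains no copy of $G_\Lambda$ for any disconnecting subgraph $\Lambda$.
\end{thmC}

We then turn to JSJ decompositions in the sense of Guirardel and Levitt \cite{GL}. Zalesskii \cite{Zal} has proved a general existence theorem for finitely generated pro-$p$ groups. In Theorem \ref{thm:JSJ} we construct one explicitly for $G_\Gamma$, over any local class, and identify its rigid vertices. We do not describe JSJ decompositions over non-local classes.

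Finally, as far as we know, the criterion for virtual splittings over an arbitrary class is new for abstract RAAGs too. There we prove it for the coarsely separating subgroups considered in \cite{BGT}.

\begin{thmD}[Coarsely separating subgroups]
If $\Gamma$ is not complete, then every coarsely separating subgroup of $G(\Gamma)$ contains a copy of $G(\Lambda)$ for some disconnecting subgraph $\Lambda$.
\end{thmD}

Our main tool is profinite Bass--Serre theory, as presented in \cite{Ribes}. The analysis of a single set of canonical generators follows \cite{GH,Hull,CPZ}. For open subgroups we compare all conjugates of that set, in the spirit of the extension graph of Kim and Koberda \cite{KK}. To recognise lines we adapt the argument showing that chains of commuting elements force cost one and rank gradient zero \cite{Gab,AGN}.

\section{Profinite groups acting on profinite trees}

In this section we recall what we need about pro-$\C$ trees and give a criterion for a tree to be a line. Until Section \ref{sec:abstract}, subgroups are closed, homomorphisms and actions are continuous, and generation is topological. The \emph{$p$-part} $g_p$ of an element $g$ is its component in the Sylow $p$-subgroup of $\langle g\rangle$.

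A profinite graph is a profinite space $T$ with two continuous retractions $d_0,d_1$ onto a closed set $V(T)$ of vertices; the other points are edges. It is connected if its finite quotient graphs are. It is a \emph{pro-$\C$ tree} if, for every $p\in\pi$, the augmented chain complex
\begin{equation}\label{eq:chain}
0\longrightarrow \F_p[[T/V(T),*]]\xrightarrow{\,d_1-d_0\,}\F_p[[V(T)]]\longrightarrow\F_p\longrightarrow0
\end{equation}
is exact. Actions commute with $d_0$ and $d_1$. An element or subgroup is \emph{elliptic} if it fixes a vertex, and a non-elliptic element is \emph{hyperbolic}. An action is \emph{irreducible} if there is no proper invariant subtree.

\begin{theorem}[{\cite[Sections 2.4 and 4.1]{Ribes}}]\label{thm:facts}
Let a pro-$\C$ group $H$ act on a pro-$\C$ tree $T$.
\begin{enumerate}
\item The subtrees of $T$ are its non-empty connected closed subgraphs. Non-empty intersections of subtrees, and unions of two subtrees that meet, are subtrees.
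\item The fixed set $T^H$ is empty or a subtree. It is non-empty if $H$ is finite.
\item There is a minimal $H$-invariant subtree. If it has more than one vertex, it is unique.
\item If $H$ acts freely, then $H$ is projective, that is, $\cd H\le1$.
\item If $\widetilde H$ is generated by the vertex stabilisers, then $T/\widetilde H$ is a pro-$\C$ tree on which $H/\widetilde H$ acts freely.
\end{enumerate}
\end{theorem}

By (3), an elliptic group fixes a vertex in each of its invariant subtrees. We also use the Helly property: a family of pairwise intersecting subtrees has non-empty intersection \cite[Lemma 2.3]{CPZ}.

The fundamental group of a finite graph of pro-$\C$ groups, in which the vertex groups embed, acts on a standard pro-$\C$ tree. The quotient is the given graph, and the stabilisers are the conjugates of the vertex and edge groups \cite[Chapter 6]{Ribes}. A group \emph{splits over $B$} if it is a proper amalgamated product $H_1\amalg_BH_2$ with $H_1\ne B\ne H_2$, or a proper HNN extension with associated subgroup $B$. It then has no global fixed point on the standard tree.

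\begin{lemma}[Edges between subtrees]\label{lem:bridge}
If $T_1,T_2$ are disjoint subtrees of $T$, there is an edge $e\notin T_1\cup T_2$ that lies in every subtree meeting both. In particular, a subtree without edges is a single vertex.
\end{lemma}

\begin{proof}
Let $S$ be the smallest subtree containing chosen vertices of $T_1$ and $T_2$. Take a clopen set containing $T_1$ and missing $T_2$. If all edges of $S$ were in $T_1\cup T_2$, its indicator function would map $S$ onto the graph with two vertices and no edges. So $S$ has an edge $e\notin T_1\cup T_2$. If a subtree $D$ meets $T_1$ and $T_2$, then $T_1\cup D\cup T_2$ is a subtree and contains $S$. Hence $e\in D$.
\end{proof}

For elliptic $x$ put $T(x)=T^x$. For hyperbolic $x$ let $T(x)$ be the unique minimal $\langle x\rangle$-invariant subtree, which we call the \emph{axis} of $x$. An axis contains an edge.

\begin{lemma}[Commuting elements]\label{lem:commuting}
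Let $H$ act on $T$, and let $x,y\in H$ commute.
\begin{enumerate}
\item $T(x)\cap T(y)\neq\varnothing$.
\item If $x$ is hyperbolic, then $T(x)\subseteq T(y)$. Thus $y$ either fixes $T(x)$ pointwise or is hyperbolic with the same axis.
\item If $x$ is hyperbolic, then $C_H(x)$ acts on $T(x)$, and its quotient by the kernel of this action is projective.
\item If $x$ is hyperbolic, then so is $x_p$ for some $p\in\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subtree $T(y)$ is $x$-invariant. So it contains a fixed vertex of $x$ if $x$ is elliptic, and the axis of $x$ otherwise. This gives (1) and (2). By (2), the quotient in (3) acts freely on $T(x)$. If all $x_p$ are elliptic, then by (1) and the Helly property they have a common fixed vertex, which $x$ fixes too.
\end{proof}

\begin{proposition}[Recognising a line]\label{prop:line}
Let a pro-$\C$ group $U=\langle u_1,\dots,u_r\rangle$ act irreducibly on $T$, with kernel $K$ and with $T/U$ finite. Suppose that there are hyperbolic elements $x_0,\dots,x_m$ such that each $x_i$ with $i\ge1$ commutes with an earlier one, and each $u_jx_0u_j^{-1}$ is among them. Then there is a subgroup $U^+\ge K$ of index at most two in $U$, containing all hyperbolic elements, such that $U^+/K$ is procyclic.
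\end{proposition}

\begin{proof}
The tree $T$ is the inverse limit of the finite connected graphs $T/W$, with $W$ open and normal in $U$. By compactness, there is such a subgroup $W_0$ for which no $x_i$ fixes a vertex of $T/W_0$. We only consider $W\le W_0$.

We first show that the first Betti number $b$ of $T/W$ is $1$. Put $Q=U/\widetilde W$, $L=W/\widetilde W$ and $S=T/\widetilde W$. The $x_i$ fix no vertex of the tree $S$, so they have infinite order in $Q$. Given $k$, choose an open normal subgroup $L'$ of $Q$, properly contained in $L$, such that each $x_i$ has order at least $k$ in $Q/L'$. Fix $p\in\pi$. Since $L$ acts freely on $S$, the complex \eqref{eq:chain} for $S$ is a free $\F_p[[L']]$-resolution, and $S/L'$ covers $T/W$ with degree $[L:L']$. Hence
\[
\dim H^1(L',\F_p)=b_1(S/L')=1+[L:L'](b-1),
\]
and in particular $b\ge1$. Let $M=\F_p[Q/L']$ and $n=\dim M$. By Shapiro's lemma, the space of continuous derivations $\delta\colon Q\to M$ has dimension
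\[
\dim H^1(L',\F_p)+n-1=n+[L:L'](b-1).
\]
Impose, in this order, the conditions $\delta(x_0)=0,\dots,\delta(x_m)=0$ and $\delta(u_1)=0,\dots,\delta(u_r)=0$. Together they force $\delta=0$. The first has codimension at most $n$. If $\delta(x)=0$ and $xy=yx$, then $x$ fixes $\delta(y)$. If $\delta(x_0)=\delta(x)=0$ and $xu=ux_0$, then $x$ fixes $\delta(u)$. The fixed space of each $x_i$ in $M$ has dimension at most $n/k$, so each later condition has codimension at most $n/k$. Therefore $b-1\le(m+r)[Q:L]/k$. As $k$ is arbitrary, $b=1$.

Thus $T/W$ contains a unique circuit $Y_W$, which is $U$-invariant. For $W'\le W$, the group $H_1(T/W,\Q)$ is the module of $W/W'$-coinvariants of $H_1(T/W',\Q)$. Both have dimension one, so $W/W'$ acts on $Y_{W'}$ by rotations and the quotient is $Y_W$. The inverse limit of the $Y_W$ is then a $U$-invariant subtree, so it is $T$. Consequently every $T/W$ is a circuit.

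Let $U^+$ be the kernel of the action on $H_1(T/W_0,\Q)$. Its index is at most two. It acts on each $T/W$ by rotations, so $U^+/K$ is procyclic. An element outside $U^+$ acts on each $T/W$ as a reflection. Its square lies in $K$, so it is elliptic.
\end{proof}

\section{Basics on pro-\texorpdfstring{$\C$}{C} RAAGs}

Here we fix notation and show that powers of the canonical generators generate a copy of the group. We write $G=G_\Gamma$ and identify full subgraphs with their vertex sets. We denote by $\link(X)$ the set of vertices outside $X$ adjacent to all of $X$, and put $\Star(v)=\link(v)\cup\{v\}$. A subgraph $\Lambda$ \emph{separates} $u$ from $w$ if these vertices lie in different components of $\Gamma\smallsetminus\Lambda$.

The \emph{standard subgroup} generated by $\Lambda$ is the pro-$\C$ RAAG $G_\Lambda$. It is a retract of $G$, and $G_\Lambda\cap G_\Delta=G_{\Lambda\cap\Delta}$ \cite[Lemma 3.4]{CPZ}. The abelianisation of $G$ is $\ZC^{V(\Gamma)}$, and we call the coordinates of an element in it its \emph{exponent sums}. If $\Lambda$ is disconnecting and $C$ is a component of $\Gamma\smallsetminus\Lambda$, then
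\begin{equation}\label{eq:amalgam}
G=G_{\Lambda\cup C}\amalg_{G_\Lambda}G_{\Gamma\smallsetminus C}.
\end{equation}
For each vertex $v$ there is also a splitting with stable letter $v$,
\begin{equation}\label{eq:HNN}
G=HNN(G_{\Gamma\smallsetminus\{v\}},G_{\link(v)},id).
\end{equation}
An element with non-zero exponent sum in $v$ is hyperbolic on the standard tree of \eqref{eq:HNN}.

Let $\omega(\Lambda)$ be the largest size of a complete subgraph of $\Lambda$. The Mayer--Vietoris sequence of \eqref{eq:HNN} and induction give $\cd G_\Lambda\le\omega(\Lambda)$. Since $G_\Lambda(p)$ contains $\Z_p^{\omega(\Lambda)}$, we have
\begin{equation}\label{eq:cd}
\cd G_\Lambda=\cd_pG_\Lambda=\cd_p G_\Lambda(p)=\omega(\Lambda)\qquad(p\in\pi).
\end{equation}

The \emph{support} of $x\in G$ is the smallest $X$ with $x\in G_X$. Every conjugacy class has an element of \emph{minimal support}, that is, one whose support is contained in the supports of all its conjugates \cite[Lemma 3.6]{CPZ}.

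\begin{theorem}[{Centralisers, \cite[Lemma 4.1 and Theorem 5.1]{CPZ}}]\label{thm:centralisers}
Let $x$ have minimal support $X$. Write $X$ as the join of subgraphs $X_1,\dots,X_s$ that are not themselves joins, and write $x=y_1\cdots y_s$ with $y_i\in G_{X_i}$. Then $C_G(x)=H_1\times\dots\times H_s\times G_{\link(X)}$, where $H_i=C_{G_{X_i}}(y_i)$ is projective.
\end{theorem}

A \emph{$\pi$-number} is a positive integer whose prime factors lie in $\pi$.

\begin{lemma}[Powers of the generators]\label{lem:powers}
For every $\pi$-number $N$, the endomorphism $\varphi_N$ of $G$ with $\varphi_N(v)=v^N$ for all $v\in V(\Gamma)$ is injective.
\end{lemma}

\begin{proof}
Let $B=(\Z/N)^{V(\Gamma)}$, with basis $(e_v)$. The wreath product $G^B\rtimes B$ is pro-$\C$, because $\C$ is closed under extensions. Define $f_v\in G^B$ by $f_v(b)=v$ if $b_v=0$, and $f_v(b)=1$ otherwise. For adjacent $u,v$, the elements $(f_u,e_u)$ and $(f_v,e_v)$ commute. So $v\mapsto(f_v,e_v)$ defines a homomorphism $\theta$. Now $\theta(v^N)$ is the constant function with value $v$, and hence $\theta\varphi_N$ is the diagonal embedding of $G$.
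\end{proof}

\begin{lemma}[Links and disconnecting subgraphs]\label{lem:links}
If $\Gamma$ is not complete, then for each vertex $v$ some disconnecting subgraph of $\Gamma$ is isomorphic to a full subgraph of $\link(v)$.
\end{lemma}

\begin{proof}
If $\Star(v)\ne\Gamma$, then $\link(v)$ is disconnecting. Otherwise choose $u$ with $\Star(u)\ne\Gamma$. The disconnecting subgraph $\link(u)$ and the subgraph $\Star(u)\smallsetminus\{v\}$ of $\link(v)$ are both cones over $\link(u)\smallsetminus\{v\}$.
\end{proof}

\section{Actions of open subgroups}

Our goal in this section is to describe the actions of an open subgroup of $G$. We start with two lemmas about $G$ itself.

\begin{lemma}[Hyperbolic generators]\label{lem:hyperbolic}
Let $G$ act on a pro-$\C$ tree $T$, and let $v$ be a canonical generator with $v_p$ hyperbolic. Then the pointwise stabiliser of $T(v)$ contains a copy of $G_{\link(v)}(p)$.
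\end{lemma}

\begin{proof}
Put $\Lambda=\link(v)$. Let $Q$ be the quotient of $G_\Lambda\times\langle v\rangle$ by the kernel of its action on the axis $T(v)$. By Lemma \ref{lem:commuting}, $Q$ is projective, and so torsion-free. Hence $\langle v_p\rangle$ maps isomorphically onto a central subgroup $Z\cong\Z_p$ of $Q$. The Sylow $p$-subgroups of $Q$ are free pro-$p$ and contain $Z$ in their centre, so they are isomorphic to $\Z_p$. They are conjugate, so $Z$ has the same finite index $M$, a power of $p$, in all of them.

It follows that the $M$-th power of every $p$-element of $Q$ lies in $Z$. Therefore the group
\[
W=\langle u_p^M\mid u\in\Lambda\rangle=\varphi_M(G_\Lambda(p))
\]
maps into $Z$. This defines a homomorphism $\psi\colon W\to\langle v_p\rangle$ such that $w\psi(w)^{-1}$ acts trivially on $T(v)$ for all $w\in W$. The map $w\mapsto w\psi(w)^{-1}$ is an injective homomorphism, and $W\cong G_\Lambda(p)$ by Lemma \ref{lem:powers}.
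\end{proof}

\begin{lemma}[Elliptic generators]\label{lem:elliptic}
Let $G$ act on a pro-$\C$ tree $T$, and let $u,w$ be elliptic canonical generators with no common fixed vertex. Then some subgraph $\Lambda$ separates $u$ from $w$ and is such that $G_\Lambda$ fixes an edge.
\end{lemma}

\begin{proof}
Take the edge $e$ given by Lemma \ref{lem:bridge} for $T^u$ and $T^w$. Let $\Lambda$ consist of the canonical generators fixing $e$, so that $u,w\notin\Lambda$. Consider a path $u=v_0,\dots,v_k=w$ in $\Gamma$. By Lemma \ref{lem:commuting}(1), the union of the $T(v_i)$ is a subtree, so $e\in T(v_i)$ for some $i$. Let $j\ge i$ be least with $v_j$ elliptic. By Lemma \ref{lem:commuting}(2), $T(v_i)\subseteq\dots\subseteq T(v_j)$. Hence $v_j\in\Lambda$.
\end{proof}

If $U$ is open in $G$, there is a $\pi$-number $N$ such that $U$ contains all conjugates of $v^N$ for all $v\in V(\Gamma)$. The index of the normal core of $U$ is one such number, and for $U=G$ we can take $N=1$.

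\begin{theorem}[Actions of open subgroups]\label{thm:actions}
Let $U$ and $N$ be as above. Let $U$ act irreducibly on a pro-$\C$ tree $T$ with no global fixed point, and let $K$ be the kernel of the action. Then at least one of the following holds.
\begin{enumerate}
\item For some disconnecting subgraph $\Lambda$, a $G$-conjugate of $\varphi_N(G_\Lambda)\cong G_\Lambda$ fixes an edge.
\item The tree $T$ is the axis of $v^N$ for some vertex $v$ of $\Gamma$. For every $p\in\pi$ there is a vertex $w$ such that $K$ contains a copy of $G_{\link(w)}(p)$. If moreover $T/U$ is finite, then $U/K$ has a procyclic subgroup of index at most two containing the image of $\varphi_N(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (1) fails. Let $R$ be the dense subgroup of $G$ generated abstractly by $V(\Gamma)$. For $g\in R$ write $v[g]=gv^Ng^{-1}\in U$. The assignment $v\mapsto v[g]$ defines an action of $G$ on $T$, to which the two lemmas apply. Let $\Omega_g$ be the set of $v$ with $v[g]$ hyperbolic.

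\emph{Step 1: a subtree $D_g$ for each $g\in R$.} Suppose that $\Omega_g=\varnothing$. By Lemma \ref{lem:elliptic} and the failure of (1), the fixed subtrees of the $v[g]$ intersect pairwise. Their intersection $D_g$ is a subtree by the Helly property.

Suppose instead that $\Omega_g\ne\varnothing$. Let $\Omega$ be a component of $\Omega_g$, and let $\partial\Omega$ be the set of vertices outside $\Omega$ with a neighbour in $\Omega$. By Lemma \ref{lem:commuting}(2), the $v[g]$ with $v\in\Omega$ have a common axis $D_g$, and those with $v\in\partial\Omega$ fix it pointwise. As (1) fails, $\partial\Omega$ is not disconnecting, so $\Gamma=\Omega\cup\partial\Omega$. Thus $\Omega_g$ is connected, and each $v[g]$ either has axis $D_g$ or fixes $D_g$ pointwise.

\emph{Step 2: $D_g$ does not depend on $g$.} Let $s\in V(\Gamma)$. Then $v[gs]=v[g]$ for all $v\in\Star(s)$. If $\Star(s)=\Gamma$, the data attached to $g$ and $gs$ coincide. Otherwise $\link(s)$ is disconnecting, so the group $J=\langle v[g]\mid v\in\link(s)\rangle$ fixes no edge.

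If $\Omega_g$ is non-empty, then it meets $\link(s)$, since otherwise $J$ would fix $D_g$ pointwise. The same holds for $\Omega_{gs}$. So if one of the two sets is non-empty, the families $(v[g])$ and $(v[gs])$ share a hyperbolic element, and $D_g=D_{gs}$ is its axis. If both sets are empty, then $D_g$ and $D_{gs}$ lie in $T^J$, which is a single vertex. Again $D_g=D_{gs}$.

Hence $D_g=D_1$ for all $g\in R$. We have $uD_1=D_u$ for $u\in U\cap R$, and $U\cap R$ is dense in $U$. So $D_1$ is $U$-invariant, and $D_1=T$.

If $\Omega_1$ were empty, $\varphi_N(G)$ would act trivially on $T$, which has an edge. Then $\Gamma$ would have no disconnecting subgraph, and so would be complete. In that case $\varphi_N(G)$ is open, so $U$ would act through a finite group and fix a vertex. Therefore $\Omega_1\ne\varnothing$, and each $v^N$ either has axis $T$ or lies in $K$.

\emph{Step 3: the kernel.} Fix $p\in\pi$. If some $w_p^N$ is hyperbolic, then Lemmas \ref{lem:hyperbolic} and \ref{lem:powers} give a copy of $G_{\link(w)}(p)$ in $K$. Otherwise every $w_p^N$ lies in $K$: either $w^N\in K$, or $w_p^N$ is elliptic and commutes with the element $w^N$, whose axis is $T$. Then $K$ contains $\varphi_N(G_\Gamma(p))$, and so contains a copy of $G_{\link(w)}(p)$ for every $w$.

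\emph{Step 4: finite quotient.} By Steps 1 and 2, any two hyperbolic elements of the form $v[g]$ are joined by a finite chain of such elements in which consecutive terms commute. Choose generators $u_1,\dots,u_r\in U\cap R$ of $U$, and put $x_0=v^N$ with $v\in\Omega_1$. Joining $x_0$ by chains to the elements $u_jx_0u_j^{-1}=v[u_j]$ gives the elements required in Proposition \ref{prop:line}. The resulting subgroup $U^+$ contains $K$ and all hyperbolic elements, so it contains $\varphi_N(G)$.
\end{proof}

For $U=G$ and $T/G$ finite, this is the exact analogue of Hull's theorem: either some disconnecting subgraph fixes an edge, or $G$ acts through a procyclic group. The finiteness assumption cannot be omitted.

\begin{example}
Let $p\ne q$ lie in $\pi$ and let $\Gamma$ be a square, so that $G$ is the product of two free pro-$\C$ groups of rank two. Then $G$ maps onto the product $P$ of a free pro-$p$ group and a free pro-$q$ group, both of rank two. The group $P$ is projective, so it embeds in a free pro-$\C$ group \cite[Chapter 7]{RZ} and acts freely on a pro-$\C$ tree. In the induced action of $G$ on the minimal subtree, all the elements $v^N$ are hyperbolic, while $G/K=P$ is not virtually procyclic.
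\end{example}

\section{Splittings of pro-\texorpdfstring{$\C$}{C} RAAGs}

We now derive the splitting criteria and show that they are sharp. An action with no global fixed point can always be restricted to its minimal subtree. The kernel then fixes an edge, so for an $\A$-tree it lies in $\A$.

\begin{theorem}[Splittings over an arbitrary class]\label{thm:arbitrary}
For every $\Gamma$ and every class $\A$, the following are equivalent:
\begin{enumerate}
\item some open subgroup of $G_\Gamma$ acts on an $\A$-tree with finite quotient and no global fixed point;
\item $G_\Gamma$ splits over a group in $\A$;
\item $G_\Lambda\in\A$ for some disconnecting subgraph $\Lambda$, or some epimorphism $G_\Gamma\to\ZC$ has kernel in $\A$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\chi\colon G\to\ZC$ is onto, then $G=\ker\chi\rtimes\ZC$ is a proper HNN extension with base and associated subgroup $\ker\chi$. Together with \eqref{eq:amalgam}, this shows that (3) implies (2). The standard tree shows that (2) implies (1).

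Assume (1) and apply Theorem \ref{thm:actions} to the minimal subtree. In its first case $G_\Lambda\in\A$. In its second case, the homomorphism $\psi\colon G\to U/K$ induced by $\varphi_N$ has procyclic image. Its kernel embeds in $K$ through $\varphi_N$, so it lies in $\A$. For each $p\in\pi$, the $p$-component of $\psi$ is a map from $\Z_p^{V(\Gamma)}$ onto a quotient of $\Z_p$, and it lifts to a map onto $\Z_p$. These lifts form an epimorphism $\chi\colon G\to\ZC$ with $\ker\chi\le\ker\psi$.
\end{proof}

Condition (1) passes to open subgroups, since by Theorem \ref{thm:facts}(2) a group with an elliptic open normal subgroup is elliptic. So, among pro-$\C$ RAAGs, splitting over any given class is a commensurability invariant.

\begin{example}[Local classes]\label{ex:local}
If $\pi=\{p\}$, then $G_\Lambda(p)=G_\Lambda$ and every class is local. For general $\pi$, the condition $\cd_p\le n$ defines a $p$-local class and the condition $\cd\le n$ a local one, by \eqref{eq:cd}. If $\Lambda$ is not complete, then $G_\Lambda(p)$ maps onto a non-abelian free pro-$p$ group, and by projectivity it contains one. So a class that contains all abelian pro-$\C$ groups and no non-abelian free pro-$p$ group is $p$-local.
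\end{example}

\begin{theorem}[Graph characterisation]\label{thm:local}
Suppose that $\Gamma$ is not complete and that $\A$ is $p$-local for some $p\in\pi$. Then the following are equivalent:
\begin{enumerate}
\item some open subgroup of $G_\Gamma$ acts on an $\A$-tree with no global fixed point;
\item $G_\Gamma$ splits over a group in $\A$;
\item $G_\Lambda\in\A$ for some disconnecting subgraph $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
As before, (3) implies (2) and (2) implies (1). Assume (1). The first case of Theorem \ref{thm:actions} gives (3) directly. In the second case $G_{\link(w)}(p)\in\A$ for some $w$. By Lemma \ref{lem:links}, $G_\Lambda(p)\in\A$ for some disconnecting $\Lambda$, and so $G_\Lambda\in\A$.
\end{proof}

For instance, for non-complete $\Gamma$ and any $p\in\pi$, the least $\cd_p$ of an edge group in a splitting of an open subgroup is the least value of $\omega(\Lambda)$ over disconnecting subgraphs.

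The next result is the pro-$\C$ counterpart of the splitting criterion in \cite[Theorem 1.1]{BGT}. The construction in its proof is a variant of \cite[Lemma 5.2]{BGT}.

\begin{corollary}[Abelian edge groups]\label{cor:abelian}
Suppose that $\Gamma$ is not complete, and let $B$ be an abelian pro-$\C$ group. The following are equivalent:
\begin{enumerate}
\item some open subgroup of $G_\Gamma$ splits over a copy of $B$;
\item $G_\Gamma$ splits over a copy of $B$;
\item $B\cong\prod_{p\in\pi}\Z_p^{n_p}$, and there are complete subgraphs $\Lambda\subseteq\Delta$ with $\Lambda$ disconnecting and $|\Lambda|\le n_p\le|\Delta|$ for all $p\in\pi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1). The open subgroup contains a copy of $G$, so it is not soluble. As $K$ is abelian, the second case of Theorem \ref{thm:actions} is impossible. After conjugating, we therefore have $\varphi_N(G_\Lambda)\le B$ with $\Lambda$ disconnecting, and $\Lambda$ is complete. Since $B$ centralises $v^N$ for all $v\in\Lambda$, Theorem \ref{thm:centralisers} gives $B\le G_{\Lambda\cup\link(\Lambda)}$. Let $\Delta$ be a largest complete subgraph of $\Lambda\cup\link(\Lambda)$; it contains $\Lambda$. By \eqref{eq:cd}, $B$ is torsion-free and $|\Lambda|\le\cd_pB\le|\Delta|$ for all $p$. This is (3).

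Assume (3). Choose a component $C$ of $\Gamma\smallsetminus\Lambda$ containing $\Delta\smallsetminus\Lambda$. We can realise $B$ as $G_\Lambda\times B'$ with $B'\le G_{\Delta\smallsetminus\Lambda}$, taking $B'$ to be a proper subgroup if $\Delta\ne\Lambda$. Then $B$ is a proper subgroup of both $G_{\Lambda\cup C}$ and $H=\langle B,G_{\Gamma\smallsetminus C}\rangle$. By \eqref{eq:amalgam}, homomorphisms on these two groups that agree on $B$ extend uniquely to $G$. Hence $G=G_{\Lambda\cup C}\amalg_BH$, which proves (2). Clearly (2) implies (1).
\end{proof}

\begin{theorem}[Failure for two primes]\label{thm:icosahedron}
Let $|\pi|\ge2$ and let $\Gamma$ be the $1$-skeleton of the icosahedron. There is an epimorphism $\chi\colon G_\Gamma\to\ZC$ whose kernel contains no copy of $G_\Lambda$ for any disconnecting subgraph $\Lambda$. In particular, Theorem \ref{thm:local} fails for the class of groups that embed in $\ker\chi$.
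\end{theorem}

\begin{proof}
The icosahedron is a flag triangulation of the sphere with no induced square. The link of an edge is a pair of non-adjacent vertices. By Alexander duality, the subcomplex spanned by a disconnecting subgraph $\Lambda$ has non-zero first homology. A shortest homologically non-trivial cycle in it is induced and has length at least five. Hence $\Lambda$ contains an induced path $P_4$ on four vertices, and it is enough to exclude $G_{P_4}$.

The vertices of $\Gamma$ form four layers: a pole, two pentagons and the opposite pole. Colour the layers $1,2,1,2$, so that no triangle is monochromatic. Partition $\pi$ into non-empty sets $\pi_1,\pi_2$, with corresponding idempotents $\varepsilon_1,\varepsilon_2\in\ZC$. Put $\chi(v)=\varepsilon_i$ when $v$ has colour $i$. Then $\chi$ is onto. Call $k\in\ZC$ \emph{regular} if all its $p$-components are non-zero. For vertices $a,b$ and regular $k$, looking at a prime of the colour of $a$ gives
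\begin{equation}\label{eq:colour}
\chi(a^kb^\ell)=0\quad\Longrightarrow\quad \ell\ne0 \text{ and } a,b\text{ have the same colour.}
\end{equation}

Suppose that $x_1,x_2,x_3,x_4\in\ker\chi$ are the canonical generators, in order, of a copy of $G_{P_4}$. The groups $\langle x_1,x_3\rangle$ and $\langle x_2,x_4\rangle$ are free pro-$\C$ of rank two. So no $p$-part of $x_3$ commutes with $x_1$, no $p$-part of $x_2$ commutes with $x_4$, and all Sylow subgroups of $C_G(x_2)$ and $C_G(x_3)$ are non-abelian.

Conjugating all the $x_i$, we may assume that $x_2$ has minimal support $X$. We claim that $X$ is an edge. Suppose that some join factor $X_1$ of $X$ has more than one vertex, and hence two non-adjacent ones. As there are no induced squares, the other factors are single vertices and $\link(X)$ is complete. By Theorem \ref{thm:centralisers}, $C_G(x_2)$ is the product of an abelian group and a projective group $H_1$ with non-trivial centre. For a prime $p$ dividing the order of this centre, the Sylow $p$-subgroups of $H_1$ are procyclic. Then those of $C_G(x_2)$ are abelian, a contradiction. So $X$ is complete. It is not a triangle, since $C_G(x_2)$ is non-abelian. It is not a vertex by \eqref{eq:colour}, since $\langle x_2\rangle\cong\ZC$. This proves the claim. In the same way, $x_3$ is conjugate into $G_{X'}$ for an edge $X'$.

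Write $X=\{a,b\}$ and $\link(X)=\{c,d\}$. Both $x_1$ and $x_3$ lie in $C_G(x_2)=G_X\times G_{\{c,d\}}$. Write $x_3=a^ib^jf$ with $f\in G_{\{c,d\}}$. Every $p$-part of $f$ is non-trivial, as otherwise that of $x_3$ would commute with $x_1$. Retracting onto $G_{\{c,d\}}$ shows that $f$ is conjugate in this group into $G_{X'\cap\{c,d\}}$, and $X'$ contains at most one of $c,d$. After conjugating by an element of $G_{\{c,d\}}$, which fixes $x_2$, and renaming, we have $x_3=a^ib^jc^k$ with $k$ regular. At most two exponent sums of $x_3$ are non-zero, so we may assume that $i=0$. By \eqref{eq:colour}, $j\ne0$ and $b,c$ have the same colour.

Now $x_3$ has minimal support $\{b,c\}$, so $b$ is central in $C_G(x_3)$ and commutes with $x_4$. Write $x_2=a^mb^n$. No $p$-part of $x_2$ commutes with $x_4$, so $m$ is regular. By \eqref{eq:colour}, $a$ and $b$ have the same colour. The triangle $\{a,b,c\}$ is therefore monochromatic, a contradiction.
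\end{proof}

\section{JSJ decompositions}

In this section $\A$ is a local class, $\Gamma$ is arbitrary, and all trees carry an action of $G=G_\Gamma$. We construct a JSJ decomposition over $\A$.

We use the terminology of \cite{GL,CPZ}. A subgroup is \emph{universally elliptic} if it is elliptic on every $\A$-tree, and an $\A$-tree is universally elliptic if its edge stabilisers are. A tree \emph{dominates} another if its vertex stabilisers are elliptic on the other. An \emph{$\A$-JSJ tree} is a universally elliptic $\A$-tree that dominates all universally elliptic $\A$-trees. One of its vertices is \emph{rigid} if its stabiliser is universally elliptic.

\begin{definition}[Admissible subgraphs and hanging vertices]
A full subgraph $\Lambda$ is \emph{small} if $G_\Lambda\in\A$, and a vertex $v$ is \emph{mobile} if $\link(v)$ is small. A full subgraph is \emph{solid} if it has no mobile vertex and no two of its vertices are separated in $\Gamma$ by a small subgraph. It is \emph{admissible} if it is small and solid. A vertex $v$ is \emph{hanging} if $\link(v)$ is admissible.

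The graph $\Gamma_\A$ has the same vertices as $\Gamma$, two of them being adjacent when no admissible subgraph separates them in $\Gamma$.
\end{definition}

Subgraphs of admissible subgraphs are admissible, and every edge of $\Gamma$ is an edge of $\Gamma_\A$. When $\A$ is the class of abelian groups, the hanging vertices are those of \cite{CPZ}.

\begin{lemma}[Universally elliptic standard subgroups]\label{lem:solid}
A canonical generator is hyperbolic on some $\A$-tree if and only if it is mobile. The subgroup $G_X$ is universally elliptic if and only if $X$ is solid.
\end{lemma}

\begin{proof}
A mobile vertex $v$ is hyperbolic on the $\A$-tree of \eqref{eq:HNN}. Conversely, if $v$ is hyperbolic on an $\A$-tree, then so is some $v_p$. Lemma \ref{lem:hyperbolic} gives $G_{\link(v)}(p)\in\A$, and $v$ is mobile by locality.

If a small subgraph separates $u$ from $w$, then exponent sums show that $uw$ is hyperbolic on an $\A$-tree given by \eqref{eq:amalgam}. So $X$ is solid whenever $G_X$ is universally elliptic. Conversely, let $X$ be solid and let $T$ be an $\A$-tree. The vertices of $X$ are elliptic on $T$, and their fixed subtrees meet pairwise by Lemma \ref{lem:elliptic}. The Helly property shows that $G_X$ is elliptic.
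\end{proof}

A graph is \emph{chordal} if it has no induced cycle of length at least four. By a theorem of Gavril \cite{Gav}, a chordal graph has a \emph{clique tree}. This is a tree whose vertices are the maximal complete subgraphs, and in which those containing any given vertex of the graph span a subtree.

\begin{theorem}[JSJ decomposition over a local class]\label{thm:JSJ}
The graph $\Gamma_\A$ is chordal. Let $\Theta$ be a clique tree of $\Gamma_\A$, and let $\mathcal H$ be the set of hanging vertices. Form a graph of pro-$\C$ groups as follows:
\begin{itemize}
\item a vertex $X$ of $\Theta$ carries the standard subgroup $G_{X\smallsetminus\mathcal H}$ of $G_\Gamma$;
\item an edge of $\Theta$ joining $X$ and $X'$ carries $G_{X\cap X'}$, mapped by the inclusions;
\item for each $v\in\mathcal H$, the set $\Star(v)$ is a vertex of $\Theta$, and we attach to it a loop carrying $G_{\link(v)}$, mapped by the identity at both ends.
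\end{itemize}
Its fundamental group is $G_\Gamma$, and its standard tree is an $\A$-JSJ tree. The vertex $X$ is rigid if and only if $X\smallsetminus\mathcal H$ is solid.
\end{theorem}

\begin{proof}
An admissible subgraph is complete in $\Gamma_\A$. If it separates two vertices in $\Gamma$, then it separates them in $\Gamma_\A$, by the definition of adjacency. So any two non-adjacent vertices of $\Gamma_\A$ are separated by a complete subgraph. This cannot happen for two non-consecutive vertices of an induced cycle, and hence $\Gamma_\A$ is chordal.

Let $X,X'$ be adjacent in $\Theta$, and choose $u\in X\smallsetminus X'$ and $w\in X'\smallsetminus X$. The subtrees of $\Theta$ associated with $u$ and $w$ are disjoint, so $u$ and $w$ are not adjacent in $\Gamma_\A$. An admissible subgraph separating them contains all their common neighbours in $\Gamma_\A$, and so contains $X\cap X'$. Thus $X\cap X'$ is admissible. In particular it has no hanging vertex, since hanging vertices are mobile.

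Let $v\in\mathcal H$. The admissible subgraph $\link(v)$ separates $v$ from every vertex outside $\Star(v)$. Hence $\Star(v)$ is the only maximal complete subgraph of $\Gamma_\A$ containing $v$, and $v$ is its only hanging vertex. So the graph of groups is well defined.

In the presentation of its fundamental group, all the copies of a non-hanging vertex are identified, by the subtree condition. Call $v$ the stable letter of the loop at $\Star(v)$. Each edge of $\Gamma$ lies in some vertex $X$ of $\Theta$, so we obtain exactly the presentation of $G_\Gamma$. The vertex groups embed, being standard subgroups. The edge groups come from admissible subgraphs, so by Lemma \ref{lem:solid} the standard tree is a universally elliptic $\A$-tree.

It remains to prove domination. Let $T$ be a universally elliptic $\A$-tree. We claim that a canonical generator $v$ that is hyperbolic on $T$ is hanging. It is mobile by Lemma \ref{lem:solid}. Suppose that some $u\in\link(v)$ is hyperbolic, and hence mobile as well. The group $\langle u,v\rangle\cong\ZC^2$ is not projective, so by Lemma \ref{lem:commuting}(3) some $u^av^b\ne1$ fixes $T(v)$ pointwise. This element fixes an edge, so it is universally elliptic. But it is hyperbolic on the $\A$-tree \eqref{eq:HNN} of $u$ if $a\ne0$, and on that of $v$ if $b\ne0$. This contradiction shows that all neighbours of $v$ are elliptic. They fix $T(v)$ pointwise, so $G_{\link(v)}$ is universally elliptic. Thus $\link(v)$ is admissible, as claimed.

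Now let $X$ be a vertex of $\Theta$. The elements of $X\smallsetminus\mathcal H$ are elliptic on $T$. If two of them had no common fixed vertex, Lemma \ref{lem:elliptic} would give a subgraph $\Lambda$ separating them with $G_\Lambda$ in an edge stabiliser. Then $\Lambda$ would be admissible by Lemma \ref{lem:solid}, although $X$ is complete in $\Gamma_\A$. By the Helly property, $G_{X\smallsetminus\mathcal H}$ is elliptic on $T$. The statement on rigid vertices is Lemma \ref{lem:solid}.
\end{proof}

\begin{example}
Let $\Gamma$ be the union of two octahedra $O_1,O_2$ sharing only a pair of opposite vertices $a,b$. No complete subgraph disconnects $\Gamma$, so $G_\Gamma$ has no abelian splitting. Let $\A$ be the class of projective groups, for which the small subgraphs are those without edges. No vertex is mobile. Each $O_i$ is solid, because the common neighbours in $O_i$ of two opposite vertices form a square. Hence $\{a,b\}$ is admissible, and the $\A$-JSJ decomposition is $G_{O_1}\amalg_{\langle a,b\rangle}G_{O_2}$, with two rigid vertices.
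\end{example}

\section{Abstract RAAGs}\label{sec:abstract}

In this last section all groups are abstract. As in \cite{BGT}, a subgroup $H\le G(\Gamma)$ is \emph{coarsely separating} if the complement of some bounded neighbourhood of $H$ in the Cayley graph has two components that each contain points arbitrarily far from $H$. Lemma \ref{lem:powers} holds for $G(\Gamma)$ and every $N\ge1$, with the same proof.

\begin{theorem}[Coarsely separating subgroups]\label{thm:abstract}
If $\Gamma$ is not complete, then every coarsely separating subgroup $H$ of $G(\Gamma)$ contains a copy of $G(\Lambda)$ for some disconnecting subgraph $\Lambda$.
\end{theorem}

\begin{proof}
Suppose not. Let $f\colon G(\Gamma)\to\{0,1\}$ be the indicator function of one of the two components, and let $Y=H\backslash G(\Gamma)$ be the Schreier graph. Both fibres of $f$ have infinite image in $Y$. Call an edge of the Cayley graph a \emph{cut edge} if $f$ takes both values on it. The cut edges project onto a finite set $E$ of edges of $Y$.

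For $g\in G(\Gamma)$, let $P(g)$ be the set of vertices $v$ such that a positive power of $gvg^{-1}$ lies in $H$. By Lemma \ref{lem:powers}, $P(g)$ contains no disconnecting subgraph. Each star contains one, being either all of $\Gamma$ or the star of a vertex with disconnecting link. So $\Gamma\smallsetminus P(g)$ is connected and meets every star.

For $v\notin P(g)$ the line $g\langle v\rangle$ embeds in $Y$. Hence $f(gv^n)$ has limits $f^\pm(g,v)$ as $n\to\pm\infty$. For $s\in\Star(v)$ we have $v\notin P(gs)$, and only finitely many of the edges $(gv^n,gv^ns)$ are cut edges. Therefore
\begin{equation}\label{eq:parallel}
f^\pm(gs,v)=f^\pm(g,v)\qquad(s\in\Star(v)).
\end{equation}

Suppose that $f^+(g,v)\ne f^-(g,v)$. By \eqref{eq:parallel}, each line $ga\langle v\rangle$ with $a\in G(\link(v))$ contains a cut edge. So these lines project onto finitely many lines of $Y$, which $G(\link(v))$ permutes. Hence there are $N\ge1$ and integers $k_u$ with $gu^Nv^{k_u}g^{-1}\in H$ for all $u\in\link(v)$. By Lemma \ref{lem:powers}, these elements generate a copy of $G(\link(v))$. With Lemma \ref{lem:links}, this contradicts our assumption. So the two limits always agree, and we denote them by $F(g,v)$.

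Let $u,v\notin P(g)$ be adjacent. The subgroup $B=g^{-1}Hg\cap\langle u,v\rangle$ of $\Z^2$ meets both coordinate axes trivially. The cut edges of the plane $g\langle u,v\rangle$ lie within bounded distance of $gB$. So they lie in a strip that is parallel to neither axis. A half-plane missing this strip contains an end of each axis, and $f$ is constant on it. Hence $F(g,u)=F(g,v)$.

By connectedness, $F(g,v)=F(g)$ does not depend on $v\notin P(g)$. Given $s\in V(\Gamma)$, choose $v\in\Star(s)\smallsetminus P(g)$. Then \eqref{eq:parallel} gives $F(gs)=F(g)$. So $F$ is a constant $c$.

If $f(g)\ne c$ and $v\notin P(g)$, the line $g\langle v\rangle$ has cut edges on both sides of $g$. Thus $Hg$ lies between two edges of $E$ on an infinite $\langle v\rangle$-orbit in $Y$. There are only finitely many such points, so one fibre of $f$ has finite image in $Y$. This is a contradiction.
\end{proof}

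The edge group of a non-trivial splitting of a finite index subgroup is coarsely separating (see \cite[Section 1]{BGT}). We therefore obtain the abstract form of Theorem \ref{thm:local}, with no condition on the class.

\begin{corollary}
Let $\Gamma$ be non-complete, and let $\A$ be a class of groups closed under isomorphisms and subgroups. Then $G(\Gamma)$ has a coarsely separating subgroup in $\A$ if and only if it virtually splits over $\A$, if and only if it splits over $\A$, if and only if $G(\Lambda)\in\A$ for some disconnecting subgraph $\Lambda$.
\end{corollary}

\end{document}
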